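\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,a4wide}
\newcommand{\e}{\varepsilon}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\MB}{\int\!\frac{d\nu}{2\pi i}\,}
\newcommand{\Res}{\mathop{\rm Res}}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\Large\bf\boldmath The Heavy Quark Contributions to the Structure Function
$F_L$\\[2mm] at Small $x$ to All Orders in $\alpha_s$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The mass dependence of the asymptotic heavy flavor Wilson coefficients of $F_L$
starts at small $x$ with the terms $\alpha_s^2[\alpha_s/(N-1)]^n$. These terms
are summed in closed form in the $\MSb$ scheme. This requires the small $x$
resummation of the operator matrix elements $A_{gg,Q}$ and $A_{gq,Q}$, which is
derived here. For photons coupling to light quarks the same tower is obtained
for every value of $Q^2/m^2$. The three-loop results are reproduced and
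four-loop coefficients are given.
\end{abstract}

\section{Introduction}

At small $x$ a large part of the longitudinal structure function $F_L$ is due
to heavy quarks. Their Wilson coefficients are known with full mass dependence
at $O(\alpha_s^2)$ \cite{LRSN,KMS}. For $Q^2\gg m^2$ they factorize into
massless coefficient functions and massive operator matrix elements (OMEs)
\cite{BUZA}. Bl\"umlein, De Freitas, van Neerven and Klein \cite{BFNK} used this
to obtain the $O(\alpha_s^3)$ corrections and their small $x$ limit. The
inclusive coefficients also involve the gluonic OMEs $A_{gg,Q}$ and $A_{gq,Q}$
and were completed in \cite{BBK,BEH}. All three-loop OMEs have since been
calculated \cite{AGQ,AGG,AQG}, which fixes the asymptotic mass dependence of
$F_L$ through $O(\alpha_s^4)$. At finite $Q^2/m^2$ one relies on approximations
already at three loops \cite{KLMV,BBL}.

All-order information comes from high energy factorization \cite{CCH,CH}. It
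gives the tower $\alpha_s[\alpha_s/(N-1)]^n$ of the Wilson coefficients and of
the OME $A_{Qg}$ \cite{KLMV,BMM,BFS}. In $F_L$, however, this tower is
independent of the mass for $Q^2\gg m^2$, as was seen at three loops in
\cite{BFNK}. The mass first appears in the next tower,
$\alpha_s^2[\alpha_s/(N-1)]^n$. There one also needs $A_{gg,Q}$ and $A_{gq,Q}$,
for which, to our knowledge, no resummation has been given.

In this paper we obtain, to all orders in $\alpha_s/(N-1)$,
\begin{itemize}
\item the leading small $x$ terms of $A_{gg,Q}$ and $A_{gq,Q}$,
Eqs.~(\ref{calA})--(\ref{Aq});
\item the leading terms of the singlet coefficients in which the photon couples
to a light quark, for arbitrary $Q^2/m^2$, Eqs.~(\ref{Lg}), (\ref{Lq});
\item the leading mass-dependent terms of the asymptotic coefficients in which
it couples to the heavy quark, Eq.~(\ref{master});
\item the $N_F^2$ part of the next-to-leading tower of the massless
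coefficients, Eqs.~(\ref{dcg}), (\ref{dcq}).
\end{itemize}
The derivation assumes mass factorization and the next-to-leading BFKL equation
\cite{NLL}. Closest in method is the work of Ciafaloni and Colferai \cite{CC},
who extracted the $\MSb$ normalization of the massless gluon density from the
BFKL equation in $4+2\e$ dimensions. We apply their idea to the difference
between a massive and a massless quark loop.

Section~2 sets up the method. The OMEs are derived in Section~3 and the Wilson
coefficients in Section~4. Section~5 gives expansions and comparisons, and
Section~6 the conclusions. The kernel is derived in the Appendix.

\section{The Method}

We consider $SU(N_c)$ with $N_F$ massless quarks and one quark of mass $m$, and
write
\begin{equation}
a=\frac{\alpha_s}{4\pi},\quad \lambda=\frac{4C_Aa}{N-1},\quad
b=\frac43T_F,\quad r=\frac{C_F}{C_A},\quad \kappa=2r-1,\quad
\ell=\ln\frac{\mu^2}{m^2}.
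\end{equation}
The pole $(N-1)^{-n-1}$ is the Mellin transform of $\ln^n(1/x)/(n!\,x)$. All
results are power series in $\lambda$. We abbreviate
$B(z)=\Gamma^2(z)/\Gamma(2z)$.

Let $c_g$ and $c_q$ be the massless gluon and pure singlet coefficient functions
of $F_L$ per flavor, and $c_{\rm ns}$ the non-singlet one. For an incoming parton
$i=g,q$, let $H_i$ and $L_i$ be the heavy flavor coefficients with the photon
attached to the heavy quark and to a light quark loop, respectively. For
$Q^2\gg m^2$ \cite{BUZA,BBK}
\begin{align}
H_i&=c_gA_{gi}+c_qA_{\Sigma i}+c_{\rm ns}A_{Qi},\nonumber\\
L_i&=N_F\left[c_gA_{gi}+c_qA_{\Sigma i}-c_i(N_F)\right]+c_{\rm ns}A_{qi}.
\label{fac}
\end{align}
The coupling, and the $c$'s without argument, refer to $N_F+1$ flavors.
$A_{\Sigma i}$ is the complete quark singlet OME. Its light flavor part
$A_{qi}=A_{qg,Q},A^{\rm PS}_{qq,Q}$ contains two quark loops and is
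$O(a^2\lambda^n)$. The non-singlet heavy flavor coefficient is regular at $N=1$
and is not considered.

We use the following leading order results \cite{CH}. The anomalous dimension
$\gamma=\lambda+2\zeta_3\lambda^4+\dots$ solves $\lambda\chi(\gamma)=1$, with
$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$, and
\begin{gather}
c_g=2ab\,h(\gamma)R(\gamma)\Big(\frac{Q^2}{\mu^2}\Big)^{\gamma},\qquad
c_q=r(c_g-2ab),\qquad c_{\rm ns}=2aC_F,\\
h(\gamma)=\frac{3(1-\gamma)}{3-2\gamma}
\frac{\Gamma^3(1-\gamma)\Gamma^3(1+\gamma)}
{\Gamma(2-2\gamma)\Gamma(2+2\gamma)},\qquad
R=\frac{1}{\gamma\sqrt{-\chi'}}\exp\int_0^\gamma\frac{\eta}{\chi},
\label{hR}\\
\eta=\tfrac12(\chi^2-\Sigma),\qquad
\Sigma=\psi'(\gamma)+\psi'(1-\gamma)-2\zeta_2 .
\end{gather}
The heavy quark OMEs are \cite{CCH,BMM}
\begin{equation}
A_{Qg}=\frac{\gamma_{qg}}{\gamma}-2ab\,\gamma P(-\gamma)R\,e^{-\gamma\ell},\quad
A_{Qq}=r(A_{Qg}-2ab\ell),\quad
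P(\nu)=\frac{6\pi B(2+\nu)}{\nu\sin\pi\nu}.
\label{AQ}
\end{equation}
Here $\gamma_{qg}$ is the $\MSb$ anomalous dimension for one flavor. It is known
to all orders in $\lambda$ \cite{CH,CC,BFS} and begins
\begin{equation}
\gamma_{qg}=2ab\Big[1+\tfrac53\lambda+\tfrac{14}9\lambda^2
+\big(\tfrac{82}{81}+2\zeta_3\big)\lambda^3
+\big(\tfrac{122}{243}+\tfrac{25}6\zeta_3\big)\lambda^4+\dots\Big].
\end{equation}
Up to terms $O(a^3\lambda^n)$, Eq.~(\ref{fac}) becomes
\begin{equation}
L_i=N_F\left[\delta c_i+c_gA^+_i-2rab\,A_{Qi}\right],\qquad
H_i=c_i(N_F)+\frac{L_i}{N_F}+2aC_FA_{Qi},
\label{master}
\end{equation}
with
\begin{equation}
A^+_g=A_{gg,Q}-1+rA_{Qg},\quad A^+_q=A_{gq,Q}+rA_{Qq},\quad
\delta c_i=c_i(N_F+1)-c_i(N_F).
\label{Aplus}
\end{equation}
These are the quantities to be determined.

Each quark loop costs a factor $a$ without a pole at $N=1$. We therefore need
the BFKL equation to first order in the loop of the additional quark. The other
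next-to-leading corrections are common to the theories we compare and drop out.
In $4+2\e$ dimensions the unintegrated gluon density in a gluon obeys
\begin{multline}
{\cal F}(k)=\delta(k)+\lambda\,\frac{e^{-\e\gamma_E}}{\mu^{2\e}}
\int\frac{d^{2+2\e}k'}{\pi^{1+\e}}\bigg\{
\Big[\frac{1+\Pi(q^2)}{q^2}+ab\kappa\,\Phi(k,k')\Big]{\cal F}(k')\\
-\frac{k^2}{2k'^2q^2}\big[1+\Pi(k'^2)+\Pi(q^2)-\Pi(k^2)\big]{\cal F}(k)\bigg\},
\label{BFKL}
\end{multline}
where $q=k-k'$. With $u=z(1-z)$ and $v=y(1-y)$,
\begin{equation}
\Phi=\frac{3e^{-\e\gamma_E}\Gamma(1-\e)}{\mu^{2\e}}\int_0^1\!dz\,dy\,
\frac{u+v-\frac{5+4\e}{1+\e}\,uv}{(m^2+uk'^2+vk^2)^{1-\e}} .
\label{Phi}
\end{equation}
The vacuum polarization is needed in two cases:
\begin{align}
m>0,\ \e=0:\quad&\Pi=6ab\int_0^1\!dz\,u\ln\Big(1+\frac{uk^2}{m^2}\Big)
=ab\MB P(\nu)\Big(\frac{k^2}{m^2}\Big)^\nu,\label{Pim}\\
m=0:\quad&\Pi=\frac{ab}{\e}\Big[p_\e\Big(\frac{k^2}{\mu^2}\Big)^\e-1\Big],
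\qquad p_\e=6e^{-\e\gamma_E}\Gamma(1-\e)B(2+\e).\label{Pi0}
\end{align}
The coupling has $N_F$ flavors in (\ref{Pim}) and $N_F+1$ in (\ref{Pi0}). All
$\nu$ contours lie in $0<{\rm Re}\,\nu<1$, and integrands are expanded in
$\lambda$ first.

The additional loop enters the impact factor of a light quark, and that for
$\gamma^*\to q\bar q$, only through the self-energy of the exchanged gluon. It
multiplies them by $1+\Pi(k^2)$. For an incoming quark, the source in
(\ref{BFKL}) is thus $r$ times the first iterate of $\delta(k)$, without the term
$\Phi(k,0)$.

\section{The Operator Matrix Elements}

For $k\ne0$ put ${\cal F}=\Gamma(1+\e)f(t)/(\pi k^2)^{1+\e}$, with
$t=\ln(k^2/\mu^2)$. At leading order \cite{CH}
\begin{equation}
f_0=C_g\Gamma_{gg},\qquad C_g\big|_{\e=0}=\gamma R\,e^{\gamma t},\qquad
\Gamma_{gg}=e^{S/\e},\qquad
S=\int_0^\lambda\frac{d\lambda'}{\lambda'}\gamma(\lambda'),
\label{LO}
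\end{equation}
while for an incoming quark $C_q=rC_g$ and $\Gamma_{gq}=r(\Gamma_{gg}-1)$.

A cross section at a scale $Q\gg m$ is a convolution of $f$ with an impact
factor. Its terms $\propto(Q^2)^\gamma$ come from $k\sim Q$, where the impact
factor is independent of $m$ up to powers. Hence the terms $\propto e^{\gamma t}$
in $f$ factorize as a cross section does. Let $\delta$ denote the change caused
by the additional quark. At $\mu=m$, where the two couplings agree to the order
needed,
\begin{equation}
\frac{\delta f}{f_0}\bigg|_{k\gg m>0}=\frac{\delta C_g}{C_g}+A_g^+,\qquad
\frac{\delta f}{f_0}\bigg|_{m=0}=\frac{\delta C_g}{C_g}
+\frac{\delta\Gamma_{gg}+r\Gamma_{Qg}}{\Gamma_{gg}} .
\label{match}
\end{equation}
In the $\MSb$ scheme the last term consists of pure poles in $\e$. Therefore
$A_g^+$ is the first ratio minus the $\e^0$ coefficient of the second.

We need the action of the kernel on $f=e^{\gamma t}$. For $\Pi=(k^2/\mu^2)^\nu$
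the $\Pi$ terms in (\ref{BFKL}) are one-loop propagator integrals. They give
$\lambda Y_\e(\gamma,\nu)e^{(\gamma+\nu+\e)t}$, where
\begin{multline}
e^{\e\gamma_E}Y_\e=
\frac{\Gamma(\e+\nu)}{\Gamma(1-\nu)}\left[
\frac{\Gamma(\gamma)\Gamma(1-\gamma-\nu)}
{\Gamma(1+\e-\gamma)\Gamma(\gamma+\e+\nu)}
-\frac{\Gamma(\e)\Gamma(1-\e-\nu)}{\Gamma(2\e+\nu)}\right]\\
+\frac{\Gamma(\e)\Gamma(1+\e)\Gamma(1-\e)}{\Gamma(1+2\e)} .
\end{multline}
The leading order eigenvalue is $\chi_\e(\gamma)=Y_\e(\gamma,0)$. To second order
\begin{gather}
\chi_\e=\chi+\e\eta+\e^2\eta_2,\quad
Y_0(\gamma,\nu)=\chi+\nu X_1+\nu^2X_2,\quad
Y_\e(\gamma,\e)=\chi_\e+\e X_1+\e^2Z,\\
X_1=\tfrac12(\chi^2+\chi'),\qquad
X_2=\tfrac16\chi^3+\tfrac12\chi\chi'+\tfrac16\chi''-\tfrac83\zeta_3,\nonumber\\
\eta_2=\tfrac16\chi^3-\tfrac12\chi(\Sigma+\zeta_2)+\tfrac16\chi''
-\tfrac83\zeta_3,\qquad
Z=\tfrac12\chi^3+\chi\chi'-\tfrac12\chi\Sigma-\tfrac12\psi''(\gamma)-9\zeta_3.
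\nonumber
\end{gather}
For $m>0$ the kernel $\Phi$ multiplies $e^{\gamma t}$ by
$\MB(k^2/m^2)^\nu\tilde\Phi(\gamma,\nu)$, with
\begin{gather}
\tilde\Phi=\Gamma(\nu)\,\Theta(\gamma,\nu)\,
\frac{2+5\nu+3\gamma(1-\gamma-\nu)}{(1-\gamma)(\gamma+\nu)}
=\frac{\phi}{\nu}+\phi_1+O(\nu),\label{Phit}\\
\Theta=3\Gamma(\gamma)\Gamma(1-\gamma-\nu)B(2-\gamma)B(1+\gamma+\nu),\qquad
\Theta(\gamma,0)=\frac{h}{2\gamma}.\nonumber
\end{gather}
For $m=0$ it multiplies $e^{\gamma t}$ by $e^{2\e t}\phi_\e$, with
\begin{equation}
\phi_\e=\frac{e^{-2\e\gamma_E}}{\Gamma(1+\e)}
\left[\frac{\tilde\Phi(\gamma,\e)}{\Gamma(\e)}
+\frac{\e\,\Theta(\gamma,\e)}{1+\e}\right]
=\phi+\e\Big(\phi_1+\frac h{2\gamma}\Big)+O(\e^2).
\label{phie}
\end{equation}

\subsection{The massive loop}

The massive correction to the kernel generates no collinear poles, so we may set
$\e=0$ after removing $\Gamma_{gg}$. Solving (\ref{BFKL}) to first order, with
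$1/\lambda=\chi(\gamma)$, gives
\begin{equation}
\frac{\delta f}{f_0}=ab\MB\Big(\frac{k^2}{m^2}\Big)^\nu
\frac{M(\gamma,\nu)}{\chi(\gamma)-\chi(\gamma+\nu)},\qquad
M=P(\nu)Y_0(\gamma,\nu)+\kappa\tilde\Phi(\gamma,\nu).
\label{dfm}
\end{equation}
Since $\nu^2P=1-\frac53\nu+\frac{28}9\nu^2+\dots$, we have
$M=\chi/\nu^2+\xi/\nu+M_2+\dots$ with
\begin{equation}
\xi=X_1-\tfrac53\chi+\kappa\phi,\qquad
M_2=X_2-\tfrac53X_1+\tfrac{28}9\chi+\kappa\phi_1 .
\end{equation}
For $k\gg m$ the terms $\propto e^{\gamma t}$ in $\delta f$ come from the triple
pole at $\nu=0$. Its residue is
$ab[\rho_0+\rho_1(t+\ell)+\frac12\rho_2(t+\ell)^2]$, where
\begin{equation}
\rho_2=-\frac{\chi}{\chi'},\quad
\rho_1=-\frac{\xi}{\chi'}+\frac{\chi\chi''}{2\chi'^2},\quad
\rho_0=-\frac{M_2}{\chi'}+\frac{\xi\chi''}{2\chi'^2}
-\frac{\chi\chi''^2}{4\chi'^3}+\frac{\chi\chi'''}{6\chi'^2}.
\label{rho}
\end{equation}

\subsection{The massless loop}

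At finite $\e$ one has $f_0=\sum_{n\ge1}f_ne^{n\e t}$, with
$f_{n+1}=\lambda\chi_\e(n\e)f_n$. The counterterm in (\ref{Pi0}) changes $\lambda$
into $\lambda(1-ab/\e)$. The loop adds $\lambda ab\,(\chi_\e/\e+\xi_\e)f_{n-1}$,
taken at $\gamma=(n-1)\e$, to the recursion. Here
\begin{gather}
\xi_\e=\frac{p_\e Y_\e(\gamma,\e)-\chi_\e}{\e}+\kappa\phi_\e
=\xi+\e\xi_1+\dots,\\
\xi_1=Z+\big(\tfrac{28}9-\tfrac12\zeta_2\big)\chi-\tfrac53(\eta+X_1)
+\kappa\Big(\phi_1+\frac h{2\gamma}\Big).\nonumber
\end{gather}
Put $J=1/\chi_\e$ and $E(\gamma)=\xi_\e(\gamma)J(\gamma)J(\gamma+\e)$. Both are
power series in $\gamma$ and $\e$, because the zeros of the factors $J$ cancel
the poles of $\xi_\e$ at $\gamma=0,-\e$. The recursion is solved by
\begin{equation}
\frac1{ab}\frac{\delta f_n}{f_n}=
\left[\frac1{\lambda\e}\sum_{j=1}^{n-1}J(j\e)-\frac n\e\right]
+\frac1\lambda\sum_{j=0}^{n-2}E(j\e).
\label{sum}
\end{equation}
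The first term of each sum accounts for the source. At $t=0$, $\delta f/f_0$ is
the average $\langle\delta f_n/f_n\rangle$ with weights $f_n$.

Let $\hat\gamma=(n-\frac12)\e$. By (\ref{LO}), its mean
$\bar\gamma=\e\lambda\partial_\lambda\ln f_0-\e/2$ is regular at $\e=0$. Its
$k$th cumulant is $(\e\lambda\partial_\lambda)^{k-1}\bar\gamma$. With a dot for
$\lambda\partial_\lambda$, any power series $\Psi$ therefore obeys
\begin{equation}
\langle\Psi(\hat\gamma)\rangle=\Psi(\bar\gamma)
+\tfrac{\e}{2}\Psi''\dot{\bar\gamma}
+\e^2\big[\tfrac16\Psi'''\ddot{\bar\gamma}
+\tfrac18\Psi''''\dot{\bar\gamma}^2\big]+O(\e^3),
\label{cum}
\end{equation}
order by order in $\lambda$. The leading order recursion states that
$\langle J(\hat\gamma-\e/2)\rangle=\lambda$. It follows that
\begin{equation}
\bar\gamma=\gamma_\e+\tfrac\e2\sigma'+O(\e^2),\qquad
J(\gamma_\e)=\lambda,\qquad \sigma=J/J'=\dot\gamma_\e .
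\label{mean}
\end{equation}

By the Euler--Maclaurin formula the bracket in (\ref{sum}) equals
\[
\frac{G(\hat\gamma)}{\e^2}-\frac1{2\e}-\frac{J'(\hat\gamma)+2}{24\lambda}+O(\e),
\qquad G(\hat\gamma)=\frac1\lambda\int_0^{\hat\gamma}J-\hat\gamma .
\]
Since $G'(\gamma_\e)=0$, the $O(\e^2)$ term of (\ref{mean}) is not needed, and
(\ref{cum}) gives
\[
\langle G\rangle=G(\gamma_\e)+\frac\e2
+\e^2\Big[\frac{\sigma''}8+\frac{3+\sigma'-\sigma'^2}{24\sigma}\Big]+O(\e^3).
\]
We expand $G(\gamma_\e)$ using $\gamma_\e=\gamma-\e\eta/\chi'+\dots$. The $\e^0$
coefficient of the averaged bracket is then
\begin{equation}
\rho_a=\chi\int_0^\gamma\Big(\frac{\eta^2}{\chi^3}-\frac{\eta_2}{\chi^2}\Big)
+\frac{\eta^2}{2\chi\chi'}+\frac{\chi\chi'''}{8\chi'^2}
-\frac{5\chi\chi''^2}{24\chi'^3}-\frac{\chi}{12}.
\end{equation}
In the same way the second sum in (\ref{sum}) has the average
\[
\frac1\e\int_0^{\gamma_\e}E+\tfrac12E(0)-E+\tfrac12(\sigma E)'+O(\e),\qquad
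E=\frac{\xi}{\chi^2}+\e\Big[\frac{\xi_1}{\chi^2}
-\frac{\xi(2\eta+\chi')}{\chi^3}\Big]+\dots
\]
Integrating $\xi\chi'/\chi^3$ by parts cancels $E(0)$. Including the factor
$1/\lambda$, the $\e^0$ coefficient is
\begin{equation}
\rho_b=\chi\int_0^\gamma\frac{\xi_1-\frac12\xi'-2\xi\eta/\chi}{\chi^2}
-\frac{\xi\eta}{\chi\chi'}-\frac{\xi'}{2\chi'}+\frac{\xi\chi''}{2\chi'^2}.
\end{equation}

\subsection{The incoming gluon}

By (\ref{match}), $A_g^+=ab\,{\cal A}$ at $\mu=m$, with
${\cal A}=\rho_0-\rho_a-\rho_b$. Collecting terms,
\begin{equation}
\boxed{\;{\cal A}=\frac{\chi}{24}\Big[2+\frac{\chi'''}{\chi'^2}
-\frac{\chi''^2}{\chi'^3}\Big]-\frac{U-W}{\chi'}
-\chi\int_0^\gamma\frac{V-2W}{\chi^2}\;}
\label{calA}
\end{equation}
where $U=M_2-\xi'/2$ and $V=\xi_1-\eta_2-\xi'/2$. Explicitly,
\begin{align*}
U&=\tau-\tfrac56\chi^2+\tfrac{28}9\chi+\kappa\phi\Lambda,&
\tau&=\tfrac16\chi^3-\tfrac1{12}\chi''-\tfrac83\zeta_3,\\
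V&=U+\tau-\zeta_3-\tfrac53\eta+\tfrac12\eta'+\frac{\kappa h}{2\gamma},&
W&=\frac\eta\chi\Big(\xi-\frac\eta2\Big),
\end{align*}
\begin{align*}
\phi&=\frac{2+3\gamma(1-\gamma)}{2\gamma^2(1-\gamma)}\,h,\\
\Lambda&=\psi(1)+\frac{\psi(1+\gamma)+\psi(2-\gamma)}2
-\psi(2+2\gamma)-\psi(4-2\gamma)+\frac{7}{4+6\gamma(1-\gamma)} .
\end{align*}
For $\mu\neq m$ the massive solution has to be re-expanded using
$a^{(N_F)}=a(1-ab\ell)$. This subtracts $\rho_2(\ln\gamma R)'$ from $\rho_1$, and
with (\ref{hR}) we find
\begin{equation}
A_g^+=ab\Big[{\cal A}-\frac{\xi-\eta}{\chi'}\,\ell
-\frac{\chi}{2\chi'}\,\ell^2\Big].
\label{Ag}
\end{equation}

\subsection{The incoming quark}

The difference $f_q-rf_g$ solves the leading order equation, with $-r$ times the
$\Phi(k,0)$ term as its source. For $m>0$ this gives
\begin{equation}
f_q-rf_g=-rab\kappa\MB\Big(\frac{k^2}{m^2}\Big)^\nu
\frac{\lambda\Phi_0(\nu)}{1-\lambda\chi(\nu)},\qquad
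\Phi_0(\nu)=\frac{\pi(2+5\nu)B(1+\nu)}{2\nu\sin\pi\nu},
\label{fq}
\end{equation}
where $\Phi_0=\lim_{\gamma\to0}\gamma\tilde\Phi$. The term $\propto e^{\gamma t}$
is the residue at $\nu=\gamma$. By factorization it equals the corresponding term
of $\delta(C_q-rC_g)$ plus $C_g(A_q^+-rA_g^+)$.

For $m=0$ the source is a multiple of $f_2e^{2\e t}$. From (\ref{phie}) one finds
$\phi_\e(\gamma)J(\gamma)J(\e)\to(2+3\e)/(2+2\e)$ as $\gamma\to0$, exactly in
$\e$. Thus
\[
f_q-rf_g=-\frac{rab\kappa}{\lambda}\,\frac{2+3\e}{2+2\e}
\left[C_ge^{S/\e}-f_1e^{\e t}\right].
\]
This equals $\delta(C_q-rC_g)$ plus $C_g$ times pure poles. The $\e^0$ coefficient
of $e^{S/\e}(2+3\e)/(2+2\e)$ is $(3-e^{-S})/2$. Subtracting the two cases, we
obtain
\begin{equation}
\boxed{\;A_q^+=r\left[A_g^+-ab\kappa\,{\cal B}\right],\qquad
{\cal B}=-\frac{\Phi_0(\gamma)\,e^{\gamma\ell}}{\gamma R\,\chi'}
-\frac{3-e^{-S}}{2\lambda}\;}
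\label{Aq}
\end{equation}
Together with (\ref{AQ}) and (\ref{Aplus}), Eqs.~(\ref{calA})--(\ref{Aq})
determine $A_{gg,Q}$ and $A_{gq,Q}$.

\section{The Wilson Coefficients}

The photon impact factor maps $f=e^{\nu t}$ to $2ab\,(Q^2/\mu^2)^\nu h(\nu)/\nu$
for each light flavor. We apply it to $\Pi f_0+\delta f$, using (\ref{Pim}),
(\ref{dfm}) and (\ref{fq}). None of these was expanded in the mass. After removing
the collinear poles we obtain, for every $Q^2/m^2$,
\begin{align}
{\cal L}_g&=2a^2b^2N_F\,\gamma R\Big(\frac{Q^2}{\mu^2}\Big)^{\gamma}
\MB\Big(\frac{Q^2}{m^2}\Big)^{\nu}\frac{h(\gamma+\nu)}{\gamma+\nu}\,
K(\gamma,\nu),\label{Lg}\\
{\cal L}_q&=r{\cal L}_g-2a^2b^2N_F\,r\kappa
\MB\Big(\frac{Q^2}{m^2}\Big)^{\nu}\frac{h(\nu)}{\nu}
\frac{\lambda\Phi_0(\nu)}{1-\lambda\chi(\nu)},\label{Lq}
\end{align}
where $K=P(\nu)+M/[\chi(\gamma)-\chi(\gamma+\nu)]$. These coefficients refer to
the $N_F$ flavor coupling. In the convention of (\ref{fac}),
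\[
L_i={\cal L}_i-N_F\,a^2b\,\ell\;\partial c_i/\partial a .
\]

For $Q^2\gg m^2$ we close the contours to the left. The poles near
$\nu=-1,-2,\dots$ give the power corrections. At leading power, (\ref{Lg}) has
poles at $\nu=0$ and $\nu=-\gamma$. At the latter, (\ref{Phit}) gives
$K(\gamma,-\gamma)=(1+\kappa)P(-\gamma)$. This reproduces the mass-dependent part
of $-2rab\,A_{Qg}$ in (\ref{master}), as factorization demands. Comparing the
remaining terms at $Q=\mu=m$ fixes the massless difference,
\begin{equation}
\delta c_g=2a^2b^2R\left[\Res_{\nu=0}\frac{\gamma\,h(\gamma+\nu)}{\gamma+\nu}
K(\gamma,\nu)-h{\cal A}\right]+2rab\,\frac{\gamma_{qg}}{\gamma}.
\label{dcg}
\end{equation}
The residue follows from
$K=\rho_2/\nu^3+(\rho_1+1)/\nu^2+(\rho_0-\frac53)/\nu+O(1)$. The integrand of
(\ref{Lq}) has poles at $\nu=\gamma$ and $\nu=0$. The first reproduces the first
term of ${\cal B}$, and the second has residue $-(1/6+1/\lambda)$ at $Q=m$. Hence
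\begin{equation}
\delta c_q=r\,\delta c_g+2a^2b^2r\kappa
\left[\frac16+\frac1\lambda-hR\,\frac{3-e^{-S}}{2\lambda}\right].
\label{dcq}
\end{equation}
Both expressions hold at $\mu=Q$. At this accuracy $c_i$ is linear in $N_F$, so
$\delta c_i$ is the coefficient of $N_F^2$ in the massless function $N_Fc_i$. All
terms of (\ref{master}) other than the light flavor function $c_i(N_F)$ are now
determined.

\section{Fixed Order Results}

Expanding (\ref{calA}), and (\ref{Aq}) at $\mu=m$, through $\lambda^3$ gives
\begin{align}
{\cal A}={}&\tfrac{14}9\lambda+\big(\tfrac34\zeta_4-\tfrac52\zeta_3\big)\lambda^3
+\kappa\Big[-\tfrac{83}{36}\lambda
+\big(-\tfrac{359}{54}+\tfrac7{18}\zeta_2+4\zeta_3\big)\lambda^2\nonumber\\
&+\big(-\tfrac{2771}{108}+\tfrac{77}{24}\zeta_2+\tfrac{179}{24}\zeta_3
+\tfrac32\zeta_4\big)\lambda^3\Big],\\
{\cal B}={}&-\tfrac34\lambda+\big(\tfrac{23}{12}+\tfrac43\zeta_3\big)\lambda^2
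+\big(-\tfrac{191}{48}+\tfrac{17}{12}\zeta_3-\tfrac94\zeta_4\big)\lambda^3 .
\end{align}
At this scale $A_{gq,Q}=r(A_{gg,Q}-1-ab\kappa{\cal B})$, and
\begin{align}
A_{gg,Q}={}&1+\frac{a^2T_F}{N-1}\Big[\tfrac{556}{27}C_A-8C_F\Big]\nonumber\\
&+\frac{a^3C_AT_F}{(N-1)^2}\Big[
C_A\big(\tfrac{11488}{81}-\tfrac{224}{27}\zeta_2-\tfrac{256}3\zeta_3\big)
+C_F\big(-\tfrac{16448}{243}+\tfrac{448}{27}\zeta_2+\tfrac{1024}9\zeta_3\big)
\Big]\nonumber\\
&+\frac{a^4C_A^2T_F}{(N-1)^3}\Big[
C_A\big(\tfrac{177344}{81}-\tfrac{2464}9\zeta_2-\tfrac{7648}9\zeta_3
-64\zeta_4\big)\nonumber\\
&\qquad\qquad+C_F\big(-\tfrac{1755520}{729}+\tfrac{4928}9\zeta_2
+\tfrac{35648}{27}\zeta_3-384\zeta_4\big)\Big]+\dots
\label{Agg}
\end{align}
The four-loop terms are new and enter $F_L$ at $O(\alpha_s^5)$.

For $\mu^2=Q^2\gg m^2$ the Wilson coefficients through $O(\alpha_s^4)$ are
\begin{align}
\frac{L_g}{2a^2b^2N_F}={}&-\ell+\lambda\Big[w_1+\kappa\big(\tfrac12\ell^2
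+\tfrac16\ell+\tfrac{47}{18}-\zeta_2\big)\Big]\nonumber\\
&+\lambda^2\Big[w_2+\kappa\big(-\tfrac16\ell^3+\tfrac56\ell^2
+(\tfrac{35}9-2\zeta_2)\ell+\tfrac{15}2-\tfrac{13}6\zeta_2+7\zeta_3\big)\Big],\\
\frac{L_q}{2a^2b^2rN_F}={}&\lambda w_1
+\lambda^2\Big[w_2+\kappa\big(-\tfrac13\ell^3+\tfrac34\ell^2
+(\tfrac{23}{18}-\zeta_2)\ell+\tfrac{257}{54}-2\zeta_2+3\zeta_3\big)\Big],
\end{align}
with
\[
w_1=\ell^2-\tfrac{10}3\ell+\tfrac{134}9-2\zeta_2,\qquad
w_2=-\tfrac16\ell^3+\tfrac23\ell^2-\tfrac{23}9\ell-\tfrac{574}{27}
+\tfrac{20}3\zeta_2 .
\]
The coefficients $H_i$ follow from (\ref{master}) and
\[
\frac{A_{Qg}}{2ab}=\ell-\lambda\big(\tfrac12\ell^2-\tfrac53\ell+\tfrac{14}9\big)
+\lambda^2\big(\tfrac16\ell^3-\tfrac56\ell^2+\tfrac{28}9\ell-\tfrac{410}{81}
+\tfrac43\zeta_3\big)+\dots
\]
The massless parts, whose four-loop terms are also new, read
\begin{align}
\frac{\delta c_g}{2a^2b^2}&=\lambda\Big[d_1
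+\kappa\big(\tfrac{121}{36}-\zeta_2\big)\Big]
+\lambda^2\Big[d_2+\kappa\big(\tfrac{2695}{324}-\tfrac{23}9\zeta_2
+\tfrac{13}3\zeta_3\big)\Big]+\dots,\label{dcg4}\\
\frac{\delta c_q}{2a^2b^2r}&=\lambda d_1
+\lambda^2\Big[d_2+\kappa\big(\tfrac{2509}{324}-\tfrac{43}{18}\zeta_2
+\tfrac53\zeta_3\big)\Big]+\dots,
\end{align}
with $d_1=\frac{106}9-2\zeta_2$ and
$d_2=-\frac{2090}{81}+\frac{20}3\zeta_2+\frac43\zeta_3$.

None of the following fixed order results entered the derivation, so each of
them tests it.
\begin{enumerate}
\item The two-loop term of (\ref{Agg}), and
$A_{gq,Q}=\frac{448}{27}a^2C_FT_F/(N-1)$, agree with \cite{BUZA,BBK}.

\item Ref.~\cite{AGG} quotes the unrenormalized constant $a^{(3)}_{gg,Q}$. By its
Eq.~(2.6), the double pole of this constant exceeds that of (\ref{Agg}) by
$C_AC_FT_F(\frac{10496}{81}+\frac{320}9\zeta_2+\frac{64}9\zeta_3)$. The $C_F$
bracket then becomes $\frac{15040}{243}+\frac{1408}{27}\zeta_2+\frac{1088}9\zeta_3$,
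and both color factors agree with the $\ln(x)/x$ term found there.

\item Converted with Eq.~(2.1) of \cite{AGQ}, our double pole of $a^{(3)}_{gq}$
exceeds the one printed in Eq.~(4.26) of the arXiv version by
$\frac{64}3C_FT_F(2C_F-C_A)(\frac{17}9+\frac7{18}\zeta_2-\zeta_3)$. This is
exactly the change in their general-$N$ result (4.1) when the alternating sums
are continued from even $N$, as required, instead of being evaluated at the odd
integer $N=1$. For example, $S_{-2}\to1-\zeta_2$ instead of $-1$. With this
continuation the results agree.

\item Eq.~(\ref{dcg4}) gives the three-loop $N_F^2/x$ coefficient
$C_A(\frac{808}{27}-\frac{32}9\zeta_2)+C_F(\frac{1936}{81}-\frac{64}9\zeta_2)$.
For $N_c=3$ this is $88.5037$, the value in \cite{MVV}. In the notation of
\cite{BFNK}, the $C_AT_R^2$ bracket of $d^{(2)}_{2,A}$ is thus
$\frac{101}3-4\zeta_2$, rather than the printed $\frac{101}9-8\zeta_2$. The other
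two non-logarithmic $T_R^2$ terms quoted there are reproduced as they stand.
\end{enumerate}

\section{Conclusions}

We have extended the small $x$ analysis of the heavy flavor Wilson coefficients
of $F_L$ from fixed order to all orders, for the first tower that depends on the
mass at $Q^2\gg m^2$. For $L_g$ and $L_q$ this tower is complete, including all
power corrections. For $H_g$ and $H_q$ it is determined asymptotically, up to the
flavor-independent part of the next-to-leading tower of the massless $c_i$, which
we have not calculated. The resummed $A_{gg,Q}$ and $A_{gq,Q}$ are process
independent and also govern the matching of the gluon density at a heavy quark
threshold.

Less singular terms are known to be large at accessible values of $x$
\cite{AGQ,AQG}. The towers found here are therefore not numerical approximations
by themselves. They are exact constraints on higher order calculations and on
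parametrizations.

\section{Appendix}

We derive the kernel in (\ref{BFKL}). Its ingredients are not new. Quark loops in
the trajectory and in the gluon emission vertex were studied in \cite{FFQ}, the
Abelian term goes back to \cite{QED}, and the massive kernel in coordinate space
is given in \cite{DL}.

\paragraph{Trajectory.} At two loops the additional quark enters the $s$-channel
discontinuity of light quark scattering only through the self-energies of the two
exchanged gluons. Dividing by the exchange factor $1+\Pi(k^2)$ gives the second
line of (\ref{BFKL}).

\paragraph{Pair production, $m>0$.} Let the Reggeons have transverse momenta
${\bf k}_1,{\bf k}_2$, and put $s_i={\bf k}_i^2$, $\Pi_i=\Pi(s_i)$ and
$q={\bf k}_1+{\bf k}_2$. Eq.~(3.12) of \cite{BE} gives the Mellin transform, with
weight $s_1^{\gamma_1-1}s_2^{\gamma_2-1}$, of the azimuthally averaged production
kernel. With $\gamma_{12}=\gamma_1+\gamma_2$ it is proportional to
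\begin{multline*}
\frac{\pi^2}{\sin\pi\gamma_1\sin\pi\gamma_2}\bigg\{
\frac{B(3-\gamma_{12})}{1-\gamma_{12}}
\Big[1+\frac{\Gamma^2(1-\gamma_{12})}
{\Gamma^2(1-\gamma_1)\Gamma^2(1-\gamma_2)}\Big]\\
+\frac\kappa2\,(7-5\gamma_{12}+3\gamma_1\gamma_2)
\frac{\Gamma(2-\gamma_1)\Gamma(2-\gamma_2)\Gamma(1-\gamma_{12})}
{\Gamma(4-2\gamma_1)\Gamma(4-2\gamma_2)}\bigg\}.
\end{multline*}
Multiplied by $6ab\,(m^2)^{\gamma_{12}-1}$, the three terms are the transforms of
\begin{equation}
\frac{\Pi_1-\Pi_2}{s_1-s_2}+\frac{\Pi(q^2)}{q^2}+ab\kappa\,\Phi .
\label{real}
\end{equation}
The overall factor is independent of $m$ and is fixed by the massless Abelian term
\cite{NLL}.

\paragraph{Gluon emission, $m>0$.} Write $k_1=\alpha n_A+k_{1\perp}$ and
$k_2=\beta n_B+k_{2\perp}$, with light-like $n_{A,B}$, $n_A\cdot n_B=1$ and
$2\alpha\beta=q^2$. The Lipatov vertex and its quark loop correction are
\begin{align*}
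C&=(k_1-k_2)_\perp+\Big(\frac{s_1}\beta-\alpha\Big)n_A
+\Big(\beta-\frac{s_2}\alpha\Big)n_B,\qquad C^2=-\frac{4s_1s_2}{q^2},\\
\delta C&=T-\frac{s_1\Pi_1}{\beta}n_A+\frac{s_2\Pi_2}{\alpha}n_B
+\frac{\Pi_1+\Pi_2}2\,C ,
\end{align*}
where $T$ is the triangle subtracted at zero momenta. Hence
$C\cdot\delta C=C\cdot T-s_1\Pi_1-s_2\Pi_2$.

Introduce Feynman parameters with $x_0+x_1+x_2=1$, and set $p=x_2k_2-x_1k_1$ and
$\Delta=m^2+x_0(x_1s_1+x_2s_2)$. The trace is
\[
\tfrac14{\rm tr}\big[\slashed C(\slashed p+\slashed k_1+m)\slashed n_A
(\slashed p+m)\slashed n_B(\slashed p-\slashed k_2+m)\big]=N_0+m^2N_1 .
\]
With $c={\bf k}_1\cdot{\bf k}_2$ and ${\bf e}={\bf k}_1-{\bf k}_2$,
\begin{align*}
N_1={}&-x_0(s_1+s_2)-x_1s_1-x_2s_2+(3x_0-1)c,\\
N_0={}&N_1{\bf p}^2+(x_1x_2q^2-c)\,{\bf e}\cdot{\bf p}
+[{\bf e}\cdot{\bf k}_1-x_2(s_1-s_2-2c)]\,{\bf p}\cdot{\bf k}_2\\
&+[{\bf e}\cdot{\bf k}_2-x_1(s_1-s_2+2c)]\,{\bf p}\cdot{\bf k}_1 .
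\end{align*}
The ultraviolet divergent term is also proportional to $N_1$, and
\[
C\cdot T=3ab\int dx_1dx_2\Big[\frac{N_0}\Delta
+N_1\Big(\frac{m^2}\Delta-1-\ln\frac\Delta{m^2}\Big)\Big].
\]
The azimuthal average sets $c\to0$ and $c^2\to s_1s_2/2$, so that
$N_0\to s_1s_2x_0^2(1-x_0)$. Put $x_0=z$, $x_1=(1-z)y$ and $s=ys_1+(1-y)s_2$.
Using $\int dz\,(1-6u)\ln(\Delta/m^2)=-s\int dz\,u(1-4u)/\Delta$, we obtain
\[
C\cdot T\to\frac12\int_0^1dy\,\frac{d}{ds}\big[(s+s_1)(s+s_2)\Pi(s)\big]
=(s_1+s_2)\frac{s_1\Pi_1-s_2\Pi_2}{s_1-s_2}.
\]
The correction to the kernel is therefore
$2C\cdot\delta C/(q^2C^2)\to-(\Pi_1-\Pi_2)/(s_1-s_2)$. It cancels the first term
of (\ref{real}), which leaves the first line of (\ref{BFKL}).

\paragraph{The massless kernel at finite $\e$.} In the forward direction,
Eqs.~(12), (28) and (47) of \cite{FFP} give the $\Pi$ terms of (\ref{BFKL})
exactly in $\e$. The remainder is the QED box, with color factor
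$\kappa=-1/N_c^2$. To evaluate it we treat one Reggeon as a virtual photon, with
transverse and longitudinal parts, which scatters eikonally off the other. Let
${\cal M}^2=m^2+us_1$. Let $D_0$ and ${\bf D}$ be the differences of
$1/({\bf p}^2+{\cal M}^2)$ and of ${\bf p}/({\bf p}^2+{\cal M}^2)$ between
${\bf p}$ and ${\bf p}+{\bf k}_2$. After the azimuthal average, $s_2\Phi$ is
proportional to
\begin{equation}
\int_0^1dz\int\frac{d^{2+2\e}p}{\pi^{1+\e}}
\Big[\Big(1-\frac{2u}{1+\e}\Big){\bf D}^2+(m^2+4u^2s_1)D_0^2\Big].
\label{box}
\end{equation}
Write $m^2+4u^2s_1={\cal M}^2-u(1-4u)s_1$ and introduce a Feynman parameter $y$.
Integrate by parts in $y$, and for the last term also in $z$. Under
$\Gamma(1-\e)s_2\int dz\,dy\,({\cal M}^2+vs_2)^{\e-1}$ one finds
\begin{gather*}
{\bf D}^2\to1+\e-2(1+2\e)v,\qquad {\cal M}^2D_0^2\to2v-\e(1-4v),\\
u(1-4u)s_1D_0^2\to(1-6u)(1-4v).
\end{gather*}
The bracket in (\ref{box}) becomes $4[u+v-uv(5+4\e)/(1+\e)]$. Apart from the loop
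factor $e^{-\e\gamma_E}\mu^{-2\e}$, the constant of proportionality is independent
of $\e$ and is fixed by (\ref{real}). This gives (\ref{Phi}).

\end{document}
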